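# Sharp Hölder regularity of Monge–Ampère potentials in big cohomology classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be a potential of full mass in a big class on a compact Kähler manifold, with $(\theta+dd^cu)^n\le e^{-\psi}\mu$. Here $\psi$ is quasi-plurisubharmonic and $\mu$ is a Hölder continuous measure of exponent $\beta$. Dang, Do and Pham obtained a non-explicit modulus of continuity for such solutions on the ample locus, away from the poles of $\psi$. We prove that $u$ is Hölder continuous there with every exponent below $2\beta/n$. If $\mu$ has a density in $L^p$, $1<p<\infty$, we reach the critical exponent $2/(nq)$, where $q=p/(p-1)$. Neither number can be increased. Both exponents are new already for a Kähler class with $\psi=0$, where the second settles the endpoint case left open by Hu and Zhou.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n\ge2$, with distance $d$ and volume form $dV=\omega^n$ of mass $1$. Let $\theta$ be a smooth closed real $(1,1)$-form whose class is big, and write $\theta_u=\theta+dd^cu$. Products of closed positive currents are non-pluripolar products [BEGZ]. The class $\mathcal E(X,\theta)$ consists of the $\theta$-psh functions with $\int_X\theta_u^n=\operatorname{Vol}(\theta)$, and $V_\theta$ is the largest nonpositive $\theta$-psh function.

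By [De, Bo] we can fix $\sigma\in(0,1]$ and a $\theta$-psh function $\Psi\le0$ such that $\theta_\Psi\ge3\sigma\omega$ and $\Psi$ is locally bounded on the ample locus $\operatorname{Amp}(\theta)$. If $\theta=\omega$ we take $\Psi=0$.

For $0<\beta\le1$, let $\mathcal M(L,\beta)$ be the set of positive measures $\mu$ such that
$$\|v_1-v_2\|_{L^1(\mu)}\le L\max\big(\|v_1-v_2\|_{L^1(dV)},\ \|v_1-v_2\|_{L^1(dV)}^\beta\big)\tag{1.1}$$
for all $\omega$-psh $v_1,v_2$. By [DN, Lemma 3.3], these are the Hölder continuous measures of exponent $\beta$ in the sense of [DN, DDP]. We study functions $u$ satisfying
$$u\in\mathcal E(X,\theta),\qquad \sup_Xu=0,\qquad \nu:=\theta_u^n\le e^{-\psi}\mu,\tag{1.2}$$
where $\psi$ is quasi-psh and $\omega+a_0dd^c\psi\ge0$ for some $a_0>0$. Absorbing a constant into $\mu$, we assume $\psi\le0$. Throughout, $q$ is the exponent conjugate to $p$.

### Previous results

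*General $\psi$.* Di Nezza and Lu [DL] proved continuity of $u$ away from the singularities of $\psi$ in Kähler classes, and Dang [Da1] did so in big classes. Dang, Do and Pham [DDP, Theorem 1.1] treated $\nu=e^{-\psi}\mu$ with $\mu$ Hölder continuous. On each $U\Subset\operatorname{Amp}(\theta)$ where $\psi$ is bounded, they obtained a uniform modulus of continuity. It is not explicit, and it depends on an upper bound for the whole function
$$H(a)=\int_Xe^{2(V_\theta-u)/a}\,d\mu,\qquad a>0.$$

*$\psi=0$ and $\mu$ Hölder continuous.* In a Kähler class, the proof of Dinh and Nguyên [DN] gives every Hölder exponent $\alpha<2\beta/(n+1)$.

*$\psi=0$ and $\mu=f\,dV$ with $f\in L^p$.* Hölder continuity is due to Kołodziej [Ko2]. Every $\alpha<2/(nq+1)$ was obtained in [DD+], which also treats the ample locus of a big class; see [Da2] for Hermitian manifolds. For Kähler classes, Hu and Zhou [HZ] recently reached every $\alpha<2/(nq)$, and they report that McCleerey announced the same estimate. Exponents above $2/(nq)$ are impossible [Pl, DD+]. The case $\alpha=2/(nq)$ is stated as open in [HZ].

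### New results

**Theorem A.** *Let $u$ satisfy (1.2), and assume one of the following:*

1. *$\mu\in\mathcal M(L,\beta)$ and $0<\alpha<2\beta/n$;*
2. *$\mu=f\,dV$ with $\|f\|_{L^p}\le L$, $1<p<\infty$, and $\alpha=2/(nq)$.*

*Then, for all $x,y\in X$ with $(\Psi+\psi)(x)>-\infty$,*
$$u(y)-u(x)\le C_*\,e^{-M(\Psi+\psi)(x)}\,d(x,y)^\alpha.\tag{1.3}$$
*In particular, $u\in C^\alpha(U)$ for every $U\Subset\operatorname{Amp}(\theta)$ on which $\psi$ is bounded.*

*The constant $M>0$ depends only on the data $X,\omega,\theta,\sigma,a_0,L,\alpha$, and $\beta$ or $p$. The constant $C_*$ depends only on the data and on either one of the following:*

- *an upper bound for the single number $H(\sigma a_0)$;*
- *a number $k\ge0$ such that $\nu(\{\psi<-k\})\le\eta$, where $\eta>0$ depends only on the data.*

Such a $k$ always exists, because $\nu$ does not charge pluripolar sets. Thus Theorem A replaces the modulus of [DDP, Theorem 1.1] by a power, under weaker hypotheses. A bound $\int h(-\psi)\,d\nu\le C$, with $h\ge0$ increasing to $\infty$, gives an explicit $k$. So the theorem also makes [DDP, Corollary 1.2] quantitative and extends it to all big classes.

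Taking $\psi=0$ and $k=0$ gives the following.

**Corollary B.** *Let $u\in\mathcal E(X,\omega)$ with $\sup_Xu=0$. If $\omega_u^n=f\,dV$ with $f\in L^p$, $1<p<\infty$, then*
$$\|u\|_{C^{2/(nq)}(X)}\le C(X,\omega,p,\|f\|_{L^p}).$$
*If $\omega_u^n\in\mathcal M(L,\beta)$, then $u\in C^\alpha(X)$ for all $\alpha<2\beta/n$. In a big class, the same exponents hold on compact subsets of the ample locus.*

Hölder continuity also persists across mild poles of $\psi$.

**Corollary C.** *Let $u$ satisfy (1.2). Suppose that $e^{-\psi}\in L^s(dV)$ near a point $x\in\operatorname{Amp}(\theta)$, where $s<\infty$.*

1. *If $\mu\in\mathcal M(L,\beta)$ and $s>1/\beta$, then $u$ is $C^\alpha$ near $x$ for all $\alpha<\frac2n(\beta-\frac1s)$.*
2. *If $\mu=f\,dV$ with $f\in L^p$ and $\frac1p+\frac1s<1$, then $u$ is $C^\alpha$ near $x$ for $\alpha=\frac2n(1-\frac1p-\frac1s)$.*

Section 7 shows that $2\beta/n$ and $2/(nq)$ cannot be increased, and that $C_*$ cannot depend on the data alone. We do not decide whether $\alpha=2\beta/n$ is allowed for every $\mu\in\mathcal M(L,\beta)$, nor the endpoint for $p=\infty$.

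### Method

As in [DD+, DDP], we compare $u$ with a Kiselman transform of $u$ at scale $\delta$. We add an induction on the scale. The estimate at larger scales forces the set where the comparison fails to be *narrow*: it fills a small fraction of every ball of radius $N\delta$, for a fixed $N$.

For narrow sets we prove volume–capacity type inequalities that gain a factor $\delta^2$ for $dV$, and almost $\delta^{2\beta}$ for $\mu$. These gains give the sharp exponents. The idea that narrowness improves the maximum principle comes from the theory of real elliptic equations [BNV, Ca].

## 2. Preliminaries

We write $|E|$ for the volume of $E$ and $B(x,r)$ for closed geodesic balls. The capacity of a Borel set is
$$\operatorname{Cap}(E)=\sup\Big\{\int_E\omega_G^n:\ G\ \text{is }\omega\text{-psh},\ -1\le G\le0\Big\}\ \ge|E|.$$
Unless stated otherwise, constants $C$ depend only on the data, and $C_m$, $C_\varepsilon$ depend also on the subscript. We use the following published results.

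**(F1)** [BEGZ, §§1–2] Non-pluripolar products are multilinear and local in the plurifine topology. The non-pluripolar part of $\theta_w$ is $\mathbf 1_{\{w>-\infty\}}\theta_w$. For $\theta$-psh $w_1,\dots,w_n$ we have $\int\theta_{w_1}\wedge\dots\wedge\theta_{w_n}\le\operatorname{Vol}(\theta)$. A $\theta$-psh function lying above an element of $\mathcal E(X,\theta)$ belongs to $\mathcal E(X,\theta)$.

**(F2)** [Y, Ko1], [BEGZ, Theorem 4.1] Let $(Y,\omega_0)$ be compact Kähler of dimension $l$, and let $F>0$ be smooth with mean $1$. There is a Kähler form $\omega_0+dd^ch$ with volume form $F\omega_0^l$. For every $m>1$, $\operatorname{osc}h\le C(Y,\omega_0,m)\|F\|_{L^m}^{1/l}$.

**(F3)** [GZ] Every probability measure that vanishes on pluripolar sets equals $\omega_G^n$ for some $G\in\mathcal E(X,\omega)$.

**(F4)** [DN, Propositions 2.4 and 4.4], [DDP, §2.4] Let $\mu\in\mathcal M(L,\beta)$. There is $\gamma>0$, depending only on the data, such that $\int e^{-\gamma G}d\mu\le C$ for all $\omega$-psh $G$ with $\sup G=0$. Moreover $\mu\le C_m\operatorname{Cap}^m$ for all $m\ge1$.

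**(F5)** [La, Lemme 3.3] Let $\Theta$ be a smooth real $(1,1)$-form on a compact complex $n$-fold. Suppose $\int\Theta\wedge\Gamma\ge0$ for every smooth positive definite $(n-1,n-1)$-form $\Gamma$ with $dd^c\Gamma=0$. Then $\Theta+dd^ch\ge0$ for some quasi-psh $h$.

By (F4), normalized $\omega$-psh functions are bounded in every $L^m(\mu)$, $m<\infty$. Hölder's inequality and interpolation between $L^1(\mu)$ and $L^m(\mu)$ therefore give
$$0\le f\in L^p(\mu)\ \Longrightarrow\ f\mu\in\mathcal M(L',\beta')\quad\text{for every }\beta'<\beta/q,\tag{2.1}$$
with $L'$ controlled by $\|f\|_{L^p(\mu)}$. Since $dV\in\mathcal M(1,1)$, statements about Hölder continuous measures apply in case (2) of Theorem A as well.

Fix finitely many charts, each defined near the closed ball $\overline{\mathbb B}_5\subset\mathbb C^n$, such that the unit balls $\mathbb B_1$ cover $X$. In each chart fix a smooth $g\le0$ with $dd^cg=\theta$. Euclidean distance and volume are comparable to $d$ and $dV$. Let $r_0<1$ be a sufficiently small radius, depending only on $(X,\omega)$ and the charts. Put
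$$\mathcal H=\{G\in C^\infty(X):\ \omega_G>0,\ \operatorname{osc}G<1\}.$$

**Lemma 2.1.** *There is $c_0>0$ such that the following hold in each chart.*

*(a) Let $a\in\{2,4\}$, and let $w$ be smooth and psh on $\mathbb B_{a+1}$ with $|w|\le1$. Then some $G\in\mathcal H$ satisfies $\omega_G\ge c_0\,dd^cw$ on $\mathbb B_a$.*

*(b) If $\mu\in\mathcal M(L,\beta)$ and $w_1,w_2$ are psh on $\mathbb B_3$ with $|w_i|\le R$, then*
$$\int_{\mathbb B_2}|w_1-w_2|\,d\mu\le CR^{1-\beta}\|w_1-w_2\|_{L^1(\mathbb B_3)}^\beta.$$

*Proof.* Fix $\xi\in C^\infty(X)$ that is psh on $\mathbb B_{a+1}$, at most $-3$ on $\mathbb B_a$, and at least $3$ near $\partial\mathbb B_{a+1}$. Let $\widetilde{\max}$ be a regularized maximum that agrees with $\max$ when its arguments differ by at least $1$. For psh $w$ with $|w|\le1$, put $\tilde w=c_0\widetilde{\max}(w,\xi)$ on $\mathbb B_{a+1}$ and $\tilde w=c_0\xi$ elsewhere.

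For small $c_0$ we have $\omega_{\tilde w}\ge\omega/2$ and $\operatorname{osc}\tilde w<1$. Also $\tilde w=c_0w$ on $\mathbb B_a$, which proves (a). Moreover $|\tilde w_1-\tilde w_2|\le\mathbf 1_{\mathbb B_{a+1}}|w_1-w_2|$. Applying (1.1) to the extensions of $w_i/R$ proves (b). ∎

For a quasi-psh function $w$ put
$$\Omega_w(x,r)=\sup_{B(x,r)}w-w(x)\in[0,\infty].$$

**Lemma 2.2.** *There is $C_0\ge1$ such that, for every $\theta$-psh $w$, every $x\in X$ and $0<r\le R\le r_0$,*
$$\frac1{|B(x,R)|}\int_{B(x,R)}\Omega_w(\cdot,r)\,dV\le C\frac rR\,\Omega_w(x,C_0R)+Cr.\tag{2.2}$$
*If $\mu\in\mathcal M(L,\beta)$, then also*
$$\int_X\min\big(1,\Omega_w(\cdot,r)\big)\,d\mu\le Cr^{\beta/2}.\tag{2.3}$$

*Proof.* Let $h$ be psh near the closed Euclidean ball $\mathbb B(z_0,2R)$, and let $r\le R/4$. We claim that
$$R^{-2n}\int_{\mathbb B(z_0,R)}\Big(\sup_{\mathbb B(z,r)}h-h(z)\Big)dz\le C\frac rR\Big(\sup_{\mathbb B(z_0,2R)}h-h(z_0)\Big).\tag{2.4}$$
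Normalize so that $z_0=0$, $R=1$ and $\sup_{\mathbb B_2}h=0$. The Riesz decomposition and the submean inequality give
$$\|\nabla h\|_{L^1(\mathbb B_{3/2})}\le C\|h\|_{L^1(\mathbb B_2)}\le C|h(0)|.$$
The submean inequality on the balls $\mathbb B(y,r)$, for $y\in\mathbb B(z,r)$, gives
$$\sup_{\mathbb B(z,r)}h-h(z)\le Cr^{-2n}\int_{|\zeta|\le2r}|h(z+\zeta)-h(z)|\,d\zeta.$$
Integration in $z$ proves (2.4). Applying (2.4) to $h=w+g$, with both radii multiplied by suitable constants, proves (2.2).

For (2.3), normalize $\sup w=0$ and put $R=r^{-\beta/2}$. In a chart let $h=\max(w+g,-R)$ and $h'(z)=\sup_{\mathbb B(z,Cr)}h$. Both functions are psh and bounded by $R$ on $\mathbb B_3$. By (2.4), $\|h'-h\|_{L^1(\mathbb B_3)}\le CRr$. Lemma 2.1(b) then gives
$$\int_{\mathbb B_1}(h'-h)\,d\mu\le CRr^\beta=Cr^{\beta/2}.$$
On $\mathbb B_1$ we have $\Omega_w(\cdot,r)\le h'-h+Cr$ outside $\{w+g<-R\}$. That set has $\mu$-measure at most $C/R$. ∎

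The next lemma is a simple form of Demailly's regularization [De], based on Kiselman's minimum principle [Ki].

**Lemma 2.3.** *There is $K\ge1$ with the following property. Let $u$ be $\theta$-psh, $0<\delta\le r_0$ and $c\ge\delta$. Put*
$$U(x)=\inf_{0<t\le\delta}\Big[\sup_{B(x,t)}u+c\log\frac\delta t\Big].$$
*Then there is a quasi-psh $\Phi$ with $\theta_\Phi\ge-Kc\,\omega$ and $U-Kc\le\Phi\le U$.*

*Proof.* In the $j$-th chart put
$$\Phi_j(z)=\inf_{0<t\le\delta}\Big[\sup_{|\zeta|\le t}(u+g)(z+\zeta)+c\log\frac\delta t\Big]-g(z).$$
With $t=|e^s|$, the bracket is psh in $(z,s)$ and independent of $\operatorname{Im}s$. By the minimum principle, $\Phi_j$ is $\theta$-psh on $\mathbb B_4$.

A Euclidean ball of radius $t/C$ lies in the concentric geodesic ball of radius $t$, and conversely. Replacing $t$ by $t/C$ costs $c\log C$. The oscillation of $g$ costs at most $Ct\le Cc$. Hence $U-K'c\le\Phi_j\le U+K'c$ on $\mathbb B_3$, for a constant $K'$.

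Let $\xi_j$ be smooth with $-1\le\xi_j\le0$, equal to $0$ on $\mathbb B_1$ and to $-1$ outside $\mathbb B_2$. Define
$$\Phi(x)=\max_j\big(\Phi_j+2K'c\,\xi_j\big)(x)-K'c,$$
where $j$ runs over the charts with $x\in\mathbb B_3$. A term with $x\notin\mathbb B_2$ is dominated by any term with $x\in\mathbb B_1$. So $\Phi$ is locally a maximum of a fixed finite family of $(\theta+Cc\,\omega)$-psh functions, and $U-2K'c\le\Phi\le U$. ∎

Part (a) of the next lemma is the usual De Giorgi iteration; compare [Ko1, EGZ].

**Lemma 2.4.** *Let $b:[0,\infty)\to[0,\infty)$ be nonincreasing, with*
$$b(s+t)\le D\,\big(t^{-n}b(s)\big)^m\qquad(s\ge0,\ 0<t\le1).$$

*(a) If $m>1$ and $Db(s_0)^{m-1}\le\varepsilon_0(n,m)$, then $b(s_0+1)=0$.*

*(b) If $0<m<1$, then $b(1)\le C(n,m)D^{1/(1-m)}$.*

*Proof.* (a) The numbers $b_j=b(s_0+1-2^{-j})$ satisfy $b_{j+1}\le D2^{nm(j+1)}b_j^m$. Put $a=2^{-nm/(m-1)}$ and $\varepsilon_0=2^{-nm}a$. By induction, $b_j\le a^jb_0$.

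(b) The numbers $b_j=b(2^{-j})\le b(0)$ satisfy $b_j\le D2^{nm(j+1)}b_{j+1}^m$. Hence
$$b(1)\le b(0)^{m^J}\prod_{j<J}\big(D2^{nm(j+1)}\big)^{m^j}.$$
Let $J\to\infty$. ∎

## 3. Level sets

We use the comparison principle in the following form. If $w\in\mathcal E(X,\theta)$, $v$ is $\theta$-psh and $j\in\{0,1\}$, then
$$\int_{\{w<v\}}\theta_w^j\wedge\theta_v^{n-j}\le\int_{\{w<v\}}\theta_w^n.\tag{3.1}$$
Indeed, (F1) gives
$$\int_X\theta_w^n\ge\int_X\theta_w^j\wedge\theta_{\max(w,v-\varepsilon)}^{n-j}\ge\int_{\{w<v-\varepsilon\}}\theta_w^j\wedge\theta_v^{n-j}+\int_{\{w>v-\varepsilon\}}\theta_w^n,$$
and we let $\varepsilon\to0$.

In this section and the next we work in the following setting:
$$\begin{gathered}u\in\mathcal E(X,\theta),\qquad \theta_v\ge t\omega\ \text{ with }0<t\le1,\\ E_s=\{u<v-s\},\qquad Q=t^{-n}\,\theta_u^n(E_0).\end{gathered}\tag{3.2}$$
Put $w_1=\max(u,v-t)$ and $w_2=\max(u,v-2t)$. Let $\phi=(w_1-w_2)/t$, with $\phi=0$ on the pluripolar set $Z=\{u=v=-\infty\}$. Then $0\le\phi\le1$, $\phi=1$ on $E_{2t}$, and $\phi=0$ outside $E_t$.

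**Lemma 3.1.** *(a) $\operatorname{Cap}(E_t)\le Q$. In particular, if $Q=0$ then $u\ge v-t$ everywhere.*

*(b) We have $\phi\in W^{1,2}(X)$. There is a positive $(1,1)$-current $T$, not necessarily closed, such that $dd^c\phi\ge-T$ and*
$$\int_Xd\phi\wedge d^c\phi\wedge\omega_G^{n-1}\le\int_XT\wedge\omega_G^{n-1}\le Q\qquad\text{for all }G\in\mathcal H.$$

*Proof.* (a) Let $G$ be $\omega$-psh with $-1\le G\le0$. Then $\theta_{v+tG}\ge t\omega_G$ and $E_t\subset\{u<v+tG\}\subset E_0$. Apply (3.1) with $j=0$. If $Q=0$, then $u\ge v-t$ almost everywhere, hence everywhere because both sides are quasi-psh.

(b) Suppose first that $dd^c\phi\ge-S$ for some positive current $S$. Let $P_\tau$ be the heat semigroup of $\omega_G$. Since $0\le P_{2\tau}\phi\le1$,
$$\int dP_\tau\phi\wedge d^cP_\tau\phi\wedge\omega_G^{n-1}=-\int(P_{2\tau}\phi)\,dd^c\phi\wedge\omega_G^{n-1}\le\int S\wedge\omega_G^{n-1}.\tag{3.3}$$
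Letting $\tau\to0$ shows that $\phi\in W^{1,2}$ and that its energy obeys the same bound. This applies with $S=\theta_{w_2}/t$, because $t\,dd^c\phi=\theta_{w_1}-\theta_{w_2}$.

Consequently the coefficients of $dd^c\phi$ are measures that belong to $W^{-1,2}_{\rm loc}$. Such measures do not charge polar sets. Indeed, the indicator of a compact polar set is a bounded pointwise limit of test functions that tend to $0$ in $W^{1,2}$. So $dd^c\phi$ vanishes on $Z$. By locality it also vanishes on $\{u>v-t\}$, where $w_1=w_2=u>-\infty$. Therefore $dd^c\phi\ge-T$, with
$$T=t^{-1}\mathbf 1_F\,\theta_{w_2},\qquad F=\{u\le v-t\}\setminus Z.$$
The first inequality in (b) now follows from (3.3) with $S=T$.

For the second, normalize $G$ so that $-1<G\le0$. Then $F\subset\{w_2<v+tG\}\subset E_0$, and $w_2$ is finite on $F$. Since $w_2\in\mathcal E(X,\theta)$, (3.1) with $j=1$ gives
$$t^{n-1}\int_F\theta_{w_2}\wedge\omega_G^{n-1}\le\theta_{w_2}^n(E_0).$$
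The measures $\theta_{w_2}^n$ and $\theta_u^n$ have the same total mass. They agree on $\{u>v-2t\}$, which contains $X\setminus(E_0\cup Z)$. Hence $\theta_{w_2}^n(E_0)=\theta_u^n(E_0)=t^nQ$. ∎

## 4. Narrow sets

Call a Borel set $E$ **$r$-narrow** if
$$|E\cap B(x,r)|\le\vartheta\,|B(x,r)|\qquad\text{for all }x\in X.$$
Here $\vartheta\in(0,\frac12]$ is a small constant, depending only on $(X,\omega)$ and the charts. It is fixed in the next proof.

**Proposition 4.1.** *In the setting (3.2), suppose that $E_0$ is $r$-narrow, with $r\le r_0$.*

*(a) For every $m\ge1$, $\ |E_{2t}|\le C_m\,r^2Q^m$.*

*(b) If $h\ge0$ and $\int_Bh^n\,dV\le|B|$ for every ball $B$ of radius $r$, then $\int_{E_{2t}}h\,dV\le Cr^2Q$.*

*Proof.* (a) It suffices to bound the Lebesgue measure of $F=E_{2t}\cap\mathbb B_1$ in one chart.

*Choice of a direction.* Choose $r'=r/C$ so that $\mathbb B(x,r')\subset B(x,r)$ for $x\in\mathbb B_1$. Call a unit vector $e\in\mathbb C^n$ *good* for $x$ if the set
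$$\{\zeta\in\mathbb C:\ |\zeta|<r',\ x+\zeta e\in E_0\}$$
fills at most half of the disc. If $e$ is not good, the part of this set with $|\zeta|\ge r'/2$ fills at least a quarter of the disc. In that case
$$\int_{|\zeta|<r'}\mathbf 1_{E_0}(x+\zeta e)\,|\zeta|^{2n-2}\,dA(\zeta)\ge C^{-1}r^{2n}.$$
By polar coordinates, the average of the left side over all $e$ is a dimensional constant times the volume of $E_0\cap\mathbb B(x,r')$. It is thus at most $C\vartheta r^{2n}$. We fix $\vartheta$ so small that, for each $x$, at least half of the vectors are good.

By Fubini's theorem, some $e$ is good for all points of a Borel set $F'\subset F$ that has at least half the measure of $F$. After a unitary change of coordinates, $e$ is the $z_1$-direction. Write $z=(z_1,z')$.

*Estimate on a line.* For almost every $z'$ with $|z'|<1$, the function $\phi(\cdot,z')$ is in $W^{1,2}$. Put
$$J(z')=\int_{|z_1|<3/2}|\nabla_{z_1}\phi|^2\,dA.$$
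Take a maximal $r'$-separated subset of the slice $F'_{z'}$. The discs $D_i$ of radius $r'$ about its points cover $F'_{z'}$ and have bounded overlap. The function $\phi$ vanishes on at least half of each $D_i$. The planar Sobolev–Poincaré inequality therefore gives
$$\int_{D_i}\phi^{2m}\,dA\le C_mr^2\Big(\int_{D_i}|\nabla_{z_1}\phi|^2\,dA\Big)^m.$$
Summing over $i$, and using $m\ge1$ and $\phi=1$ on $F'$, we get
$$\operatorname{area}(F'_{z'})\le C_mr^2J(z')^m.$$

*Integration over the lines.* It remains to prove that $\|J\|_{L^m(|z'|<1)}\le C_mQ$. For $m=1$ this is Lemma 3.1(b) with $G=0$.

For $m>1$ we use duality. Let $\varphi\ge0$ be a test function on $\{|z'|<1\}$ with $\|\varphi\|_{L^{m/(m-1)}}\le1$. Regard it as a function on the flat torus $\mathbb C^{n-1}/(20\mathbb Z[i])^{n-1}$, and apply (F2) with density proportional to $1+\varphi$. This gives a smooth psh function $w(z')$, equal to $|z'|^2$ plus a periodic function, such that
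$$|w|\le C_m\ \text{ for }|z'|<3,\qquad(dd^cw)^{n-1}\ge C^{-1}\varphi\,(dd^c|z'|^2)^{n-1}.$$
View $w$ as a function on $\mathbb B_3$ that is independent of $z_1$. By Lemma 2.1(a), some $G\in\mathcal H$ satisfies $\omega_G\ge C_m^{-1}dd^cw$ on $\mathbb B_2$. Lemma 3.1(b) gives
$$\int J\varphi\,dz'\le C\int_{\mathbb B_2}d\phi\wedge d^c\phi\wedge(dd^cw)^{n-1}\le C_mQ.$$
This proves (a).

(b) On a ball $B$ of radius $r$, the function $\phi$ vanishes on at least half of the volume. Hölder's inequality and the Sobolev–Poincaré inequality in real dimension $2n$ give
$$\int_Bh\phi^2\,dV\le\|h\|_{L^n(B)}\|\phi\|^2_{L^{2n/(n-1)}(B)}\le Cr^2\int_B|\nabla\phi|^2\,dV.$$
Sum over a cover of bounded overlap, and use Lemma 3.1(b) with $G=0$. ∎

To use (1.1) in the same way, we must write a smoothing of $\phi$ as a difference of psh functions of size about $1+Q$. For this we dominate a smoothing of $T$ by a closed current. We use Lamari's duality together with the Monge–Ampère argument of Chiose [Ch], in the form given by Popovici [Po].

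**Proposition 4.2.** *In the setting (3.2), suppose that $E_0$ is $r$-narrow, with $r\le r_0$ and $r^2\le t$. If $\mu\in\mathcal M(L,\beta)$, then for every $\varepsilon>0$,*
$$\mu(E_{2t})\le C_\varepsilon\,r^{2\beta-\varepsilon}(1+Q).$$

*Proof.* Work in one chart. Embed $\mathbb B_5$ in the torus $Y=\mathbb C^n/(20\mathbb Z[i])^n$, with the flat form $\omega_0=dd^c|z|^2$ and volume $V_0=\int_Y\omega_0^n$. Put $\tau=r^{8/\beta}$. A subscript $\tau$ denotes convolution with a standard radial mollifier of radius $\tau$. Let
$$S=(\mathbf 1_{\mathbb B_4}T)_\tau+\omega_0.$$
This is a smooth positive definite form on $Y$.

*Step 1: bounds for $S$.* Every Kähler form $\omega'=\omega_0+dd^ch'$ on $Y$ satisfies
$$\int_YS\wedge\omega'^{\,n-1}\le C(1+Q)(1+\operatorname{osc}h')^{n-1}.\tag{4.1}$$
With $\mathbf 1_{\mathbb B_4}T$ in place of $S$, this follows from Lemma 3.1(b) and from Lemma 2.1(a), applied to a normalization of $|z|^2+h'$. Averaging over translates of $h'$ gives (4.1). The case $h'=0$ bounds the mass of $\mathbf 1_{\mathbb B_4}T$, so we also have $S\le C(1+Q)\tau^{-2n}\omega_0$.

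*Step 2: a closed majorant.* Let $\Gamma$ be a form on $Y$ as in (F5), normalized by $\int\omega_0\wedge\Gamma=1$. Then $\Gamma_\tau$ has the same properties, and $\Gamma_\tau\le C\tau^{-2n}\omega_0^{n-1}$. We claim that
$$a:=\int S_\tau\wedge\Gamma=\int S\wedge\Gamma_\tau\ \le\ R:=C_\varepsilon(1+Q)\tau^{-\varepsilon}.\tag{4.2}$$
We may assume $a\ge1+Q$. By (F2) there is a Kähler form $\omega'=\omega_0+dd^ch'$ with
$$\omega'^{\,n}=V_0\,a^{-1}\,S\wedge\Gamma_\tau.$$
Its density has mean $1$ and is at most $C\tau^{-4n}$. So its $L^m$ norm is at most $C\tau^{-4n(1-1/m)}$. Taking $m$ close to $1$ in (F2) gives $(1+\operatorname{osc}h')^{n-1}\le C_\varepsilon\tau^{-\varepsilon}$.

Since $S\le(\operatorname{tr}_{\omega'}S)\,\omega'$, we have pointwise
$$\frac a{V_0}=\frac{S\wedge\Gamma_\tau}{\omega'^{\,n}}\le(\operatorname{tr}_{\omega'}S)\,\frac{\omega'\wedge\Gamma_\tau}{\omega'^{\,n}}.$$
Take square roots, integrate against $\omega'^{\,n}$, and apply the Cauchy–Schwarz inequality:
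$$aV_0\le n\int S\wedge\omega'^{\,n-1}\cdot\int\omega'\wedge\Gamma_\tau.$$
The last integral equals $1$ because $dd^c\Gamma_\tau=0$. Now (4.1) proves (4.2).

By (F5) there is a quasi-psh $h$ on $Y$ with $R\omega_0+dd^ch\ge S_\tau$ and $\sup h=0$. As $h/R$ is $\omega_0$-psh, $\|h\|_{L^m}\le C_mR$ for every finite $m$. Taking $m$ large gives $|h_\tau|\le C_\varepsilon R\tau^{-\varepsilon}$.

*Step 3: use of (1.1).* Let $\phi'=\phi_{\tau\tau\tau}$ be the threefold mollification of $\phi$. On $\mathbb B_3$ we have $dd^c\phi'\ge-S_{\tau\tau}$. Hence
$$w=R|z|^2+h_\tau\qquad\text{and}\qquad w+\phi'$$
are psh on $\mathbb B_3$. Both are bounded by $C_\varepsilon(1+Q)\tau^{-2\varepsilon}$. Proposition 4.1(a), with $m=1$ and $t/2$ in place of $t$, gives
$$\|\phi'\|_{L^1(\mathbb B_3)}\le C|E_t|\le Cr^2Q.$$
By Lemma 2.1(b),
$$\int_{\mathbb B_1}\phi'\,d\mu\le C_\varepsilon\,\tau^{-2\varepsilon}r^{2\beta}(1+Q).\tag{4.3}$$

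*Step 4: removing the mollification.* Write $t\phi=(w_1+g)-(w_2+g)$. Mollification increases $w_1+g$. The threefold mollification increases $w_2+g$ by at most $\Omega_{w_2}(\cdot,C\tau)+C\tau$. Since $\phi'\ge0$ and $t\le1$, on $E_{2t}\cap\mathbb B_1$ we get
$$1\le\phi'+t^{-1}\big[\min\big(1,\Omega_{w_2}(\cdot,C\tau)\big)+C\tau\big].$$
By (2.3), the $\mu$-integral of the last term is at most $Cr^{-2}\tau^{\beta/2}=Cr^2$. Combine this with (4.3) and rename $\varepsilon$. ∎

## 5. A lower bound

From now on $u$ is as in Theorem A. Put $\ell=\sigma a_0$, and define $\eta$ by $\eta^{1/n}=\min(\sigma,\gamma\ell/2)$.

**Proposition 5.1.** *We have $u\ge\Psi+\ell\psi-C_1$. The constant $C_1\ge0$ depends only on the data and on either $k$ or an upper bound for $H(\ell)$.*

Step 2 below is the argument of [DL]; see also [DDP, Lemma 3.3].

*Proof.* Let $I=\int e^{2(\Psi-u)/\ell}d\mu$. Since $\Psi\le V_\theta$, we have $I\le H(\ell)$.

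*Step 1: $I$ is bounded in terms of $k$.* Let $\nu'=\mathbf 1_{\{\psi<-k\}}\nu$, so that $\nu\le\nu'+e^k\mu$. By (F3) there is an $\omega$-psh $G$ with $\sup G=0$ and $\eta\,\omega_G^n\ge\nu'$. Put $v=\Psi+\eta^{1/n}G$ and $E_s=\{u<v-s\}$.

Let $h$ be $\omega$-psh with $-1\le h\le0$, and let $0<t\le\sigma$. Then $\theta_{v+th}\ge\eta^{1/n}\omega_G+t\omega_h$, so $\theta_{v+th}^n\ge\nu'+t^n\omega_h^n$. Apply (3.1) on $\{u<v+th-s\}$, and cancel the $\nu'$-measure of this set from both sides. This gives
$$t^n\operatorname{Cap}(E_{s+t})\le e^k\mu(E_s).\tag{5.1}$$
By (F4), $b(s)=\mu(E_{\sigma s})$ satisfies the hypothesis of Lemma 2.4 with $m=2$ and $D=Ce^{2k}$. Also $b(s)\le\mu(\{u<-\sigma s\})\le C/s$. So $b$ vanishes at a point controlled by $k$ and the data. By (5.1), $u\ge v-C(k)$. Hence
$$I\le C(k)\int e^{-\gamma G}d\mu\le C'(k).$$

*Step 2.* Now put $v=\Psi+\ell\psi$ and $E_s=\{u<v-s\}$. Then $\theta_v\ge2\sigma\omega$. For $s\ge0$ we have $e^{-\psi}\le e^{(\Psi-u)/\ell}$ on $E_s$. Thus
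$$\nu(E_s)\le I^{1/2}\mu(E_s)^{1/2}\le CI^{1/2}\operatorname{Cap}(E_s)^2.$$
By Lemma 3.1(a), $b(s)=\nu(E_{\sigma s})$ satisfies the hypothesis of Lemma 2.4 with $m=2$ and $D=CI^{1/2}$. Also $b(s)\le C(I/s)^{1/2}$. So $b$ vanishes at a point controlled by $I$ and the data, and Lemma 3.1(a) finishes the proof. ∎

Let $v_0=\Psi+\ell\psi-C_1$, so that $v_0\le u\le0$. Choose $\kappa\in(0,1]$ with $\kappa\theta\le\sigma\omega$. Put
$$\chi=(1+\kappa)v_0,\qquad X^\circ=\{v_0>-\infty\},\qquad\rho=u-\chi\ \text{ on }X^\circ.$$
Then $\theta_\chi=(1+\kappa)\theta_{v_0}-\kappa\theta\ge\sigma\omega$. On $X^\circ$ we have
$$\kappa\max(|u|,\ell|\psi|)\le\kappa|v_0|\le\rho\le2|v_0|.\tag{5.2}$$

## 6. Proof of Theorem A

In both cases $\alpha<1$, because $n\ge2$.

**Constants.** In case (1), put $\varepsilon=(2\beta-n\alpha)/4$ and $s_1=\lceil3/\varepsilon\rceil+3$. In case (2), put $s_1=3$. By (5.2) we can fix $A\ge(K+2)/\sigma$, depending only on the data, such that on $X^\circ$
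$$\begin{aligned}(1+3/\varepsilon)\,|\psi|&\le\beta A\rho/4&&\text{in case (1)},\\ 2nq\,|\psi|&\le(1-\alpha)A\rho/4&&\text{in case (2)}.\end{aligned}\tag{6.1}$$
Define the function $\lambda=A\rho+K+2s_1+2$.

We shall choose $N\ge2$ and then $\Lambda\ge1$, both depending only on the data. Constants $C$ below do not depend on $\delta$, $\Lambda$ or $C_1$. They may depend on $N$ once $N$ is fixed.

We prove that, for every $\delta>0$,
$$\Omega_u\big(x,\delta e^{-\lambda(x)}\big)\le\kappa^{-1}\Lambda\,\delta^\alpha\,\lambda(x)\qquad\text{for all }x\in X^\circ.\tag{$P_\delta$}$$

If $A\Lambda\delta^\alpha\ge1$, the right side is at least $\rho(x)/\kappa\ge|u(x)|$. Then $(P_\delta)$ holds because $u\le0$. By induction over dyadic ranges of $\delta$, it therefore suffices to prove $(P_\delta)$ under the assumptions
$$c:=\Lambda\delta^\alpha<1/A,\qquad(P_{\delta'})\text{ holds for all }\delta'\ge2\delta.$$
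Note that $\delta\le c\le1$ and $\delta\le\Lambda^{-1/\alpha}$. So $\delta$ is as small as we wish once $\Lambda$ is large. Put $r=N\delta$. We take $\Lambda$ large enough that $2r\le r_0$ and $r^2\le c/2$.

**Step 1: the comparison function.** Let $U,\Phi$ be given by Lemma 2.3. Put
$$v=\frac{\Phi+Ac\,\chi-c}{1+Ac},\qquad E_s=\{u<v-s\},\qquad b(s)=c^{-n}\nu(E_{cs}).$$
Then $\theta_v\ge\frac12(A\sigma-K)c\,\omega\ge c\,\omega$. Outside $X^\circ$ we have $v=-\infty$, so $E_0\subset X^\circ$. On $X^\circ$,
$$(1+Ac)(v-u)=\Phi-u-Ac\rho-c.\tag{6.2}$$
Hence $U-u>Ac\rho+c$ on $E_0$. Taking $t=\delta e^{-A\rho(x)}$ in the definition of $U(x)$ gives $\Omega_u(x,\delta e^{-A\rho(x)})>c$ for $x\in E_0$. Thus, for all real $j\ge0$,
$$E_0\cap\{A\rho\ge j\}\subset\{\Omega_u(\cdot,\delta e^{-j})>c\}.\tag{6.3}$$

**Step 2: $E_0$ is $r$-narrow.** Let $B$ be a ball of radius $r$, and let $j_0=\inf_{B\cap X^\circ}A\rho$. Choose $x\in B\cap X^\circ$ with $A\rho(x)\le j_0+1$. Apply $(P_{\delta'})$ at $x$, with $\delta'=2C_0re^{\lambda(x)}\ge2\delta$. This gives
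$$\Omega_u(x,2C_0r)\le C\,c\,N^\alpha\lambda(x)e^{\alpha\lambda(x)}\le C\,c\,N^\alpha e^{(1+\alpha)j_0/2}.$$
Let $j\ge j_0$. By (6.3), Chebyshev's inequality, and (2.2) on $B(x,2r)\supset B$,
$$\frac{|B\cap E_0\cap\{A\rho\ge j\}|}{|B|}\le\frac Cc\Big(\frac{e^{-j}}N\,c\,N^\alpha e^{(1+\alpha)j_0/2}+\delta e^{-j}\Big)\le CN^{\alpha-1}e^{-(1-\alpha)j/2}.$$
Here we used $\delta/c\le\delta^{1-\alpha}\le N^{\alpha-1}$. For $0\le j<j_0$ the set on the left is the same as for $j=j_0$, so the final bound holds for all $j\ge0$.

The constant $C$ does not depend on $N$. We fix $N$ with $CN^{\alpha-1}\le\vartheta$, and obtain
$$|B\cap E_0\cap\{A\rho\ge j\}|\le\vartheta\,e^{-(1-\alpha)j/2}\,|B|\qquad(j\ge0).\tag{6.4}$$
Taking $j=0$ shows that $E_0$ is $r$-narrow. So is every $E_s$ with $s\ge0$.

**Step 3: $b(s_1-1)=0$ when $\Lambda$ is large.**

*Case (2).* By (6.1) and (6.4), every ball $B$ of radius $r$ satisfies
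$$\int_{B\cap E_0}e^{-2nq\psi}dV\le\int_{B\cap E_0}e^{(1-\alpha)A\rho/4}dV\le2\vartheta|B|\le|B|.$$
So Proposition 4.1(b) applies to $h=\mathbf 1_{E_0}e^{-2q\psi}$.

Let $s\ge0$, $0<t\le1$ and $E'=E_{c(s+t)}$. Use Proposition 4.1 with $v-cs$ in place of $v$ and $ct/2$ in place of $t$. Then $Q=2^nt^{-n}b(s)$. By Hölder's inequality, for every $m\ge1$,
$$\nu(E')\le L\Big(\int_{E'}e^{-q\psi}dV\Big)^{1/q}\le L\Big(|E'|\int_{E'}h\,dV\Big)^{1/(2q)}\le C_m\,r^{2/q}\,Q^{(m+1)/(2q)}.$$
Since $n\alpha=2/q$, we have $c^{-n}r^{2/q}=N^{2/q}\Lambda^{-n}$. Therefore
$$b(s+t)\le C_m\Lambda^{-n}\big(t^{-n}b(s)\big)^{(m+1)/(2q)}.$$
For $m=1$ the exponent is $1/q<1$, and Lemma 2.4(b) gives $b(1)\le C$. For $m=4q-1$ the exponent is $2$, and Lemma 2.4(a) gives $b(2)=0$ once $\Lambda$ is large.

*Case (1).* By (6.3) and (2.3),
$$\mu(E_0\cap\{A\rho\ge j\})\le Cc^{-1}(\delta e^{-j})^{\beta/2}\le C\delta^{-1}e^{-\beta j/2}.$$
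With (6.1), this gives $\int_{E_0}e^{-(1+3/\varepsilon)\psi}d\mu\le C/\delta$. Hence every Borel set $F\subset E_0$ satisfies
$$\nu(F)\le\delta^{-\varepsilon}\mu(F)+C\delta^2\qquad\text{and}\qquad\nu(F)\le C\delta^{-1/2}\mu(F)^{1/2}.\tag{6.5}$$
The first bound comes from splitting $F$ according to whether $e^{-\psi}\le\delta^{-\varepsilon}$. The second is the Cauchy–Schwarz inequality.

Apply Proposition 4.2 to $v-cs$ with $t=c/2$. Together with the first bound in (6.5), it gives
$$\nu(E_{c(s+1)})\le C\delta^{2\beta-2\varepsilon}(1+b(s)).$$
Now $c^n\ge\delta^{2\beta-4\varepsilon}\ge\delta^2$. So for small $\delta$,
$$b(s+1)\le\delta^\varepsilon\max(1,b(s)),\qquad b(0)\le\operatorname{Vol}(\theta)\,\delta^{-2}\le\delta^{-3}.$$
After $s_0=\lceil3/\varepsilon\rceil+1$ steps we get $b(s_0)\le\delta^\varepsilon$.

Next take $m=1+4/\varepsilon$. The second bound in (6.5), (F4) and Lemma 3.1(a) give
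$$b(s+t)\le C\delta^{-3}\big(t^{-n}b(s)\big)^m\qquad(s\ge0,\ 0<t\le1).$$
Since $C\delta^{-3}b(s_0)^{m-1}\le C\delta$, Lemma 2.4(a) applies when $\Lambda$ is large. It gives $b(s_0+1)=0$, and $s_0+1=s_1-1$.

**Step 4: closing the induction.** By Step 3 and Lemma 3.1(a), $u\ge v-cs_1$ everywhere. By (6.2) and $U\le\Phi+Kc$,
$$U-u\le c\,(A\rho+1+2s_1+K)<c\lambda\qquad\text{on }X^\circ.$$
So for each $x\in X^\circ$ there is $t\le\delta$ with
$$\Omega_u(x,t)+c\log(\delta/t)\le c\lambda(x).$$
Both terms on the left are nonnegative. Hence $t\ge\delta e^{-\lambda(x)}$, and
$$\Omega_u\big(x,\delta e^{-\lambda(x)}\big)\le\Omega_u(x,t)\le c\lambda(x).$$
This implies $(P_\delta)$ and completes the induction.

Finally, let $x\in X^\circ$ and $y\ne x$. Apply $(P_\delta)$ with $\delta=d(x,y)e^{\lambda(x)}$:
$$u(y)-u(x)\le\kappa^{-1}\Lambda\,\lambda(x)e^{\alpha\lambda(x)}d(x,y)^\alpha\le C\Lambda\,e^{A\rho(x)}d(x,y)^\alpha.$$
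By (5.2), $\rho\le2(C_1-\Psi-\ell\psi)$. This proves (1.3) with $M=2A\max(1,\ell)$ and $C_*=C\Lambda e^{2AC_1}$. ∎

## 7. Proof of Corollary C, and sharpness

**Proof of Corollary C.** The sheaf of holomorphic germs $F$ with $|F|^2e^{-s\psi}\in L^1_{\rm loc}$ is a coherent ideal [Na]. In the $j$-th chart choose finitely many generators $F_{j,l}$ over $\mathbb B_4$. The psh functions $\log\sum_l|F_{j,l}|^2$ differ by bounded amounts on the overlaps of the balls $\mathbb B_3$. Glue them as in the proof of Lemma 2.3. We obtain a quasi-psh $\psi'\le0$ with $e^{\psi'-s\psi}\in L^1(dV)$. It is bounded near $x$, where the ideal is trivial.

Put $w=\psi'/s-\psi$. Then $e^w\in L^s(dV)$ and
$$\theta_u^n\le e^{-\psi'/s}\,(e^w\mu).$$
We apply Theorem A with $\psi'/s$ and $e^w\mu$ in place of $\psi$ and $\mu$.

In case (2), $e^wf\in L^{p'}$ with $1/p'=1/p+1/s$, and Theorem A(2) gives the claim.

In case (1), the function $(w-j)_+=\max(\psi'/s-j,\psi)-\psi$ is a difference of $C\omega$-psh functions. Its $L^1(dV)$ norm is at most $Ce^{-sj}$. By (1.1), $\mu(\{w>j+1\})\le Ce^{-\beta sj}$ for $j\ge0$. So $e^w\in L^{p'}(\mu)$ whenever $1<p'<\beta s$. By (2.1), $e^w\mu$ is Hölder continuous with every exponent below $\beta-1/s$. Theorem A(1) gives the claim. ∎

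**The exponents cannot be increased, on any $(X,\omega)$.** For $L^p$ densities the upper bound is known [Pl, DD+]. The following example covers both cases of Theorem A. For $0<a<1/2$ and an integer $l\ge1$, put
$$R=|z_1|^2+|z_2|^{2l}+\dots+|z_n|^{2l},\qquad D=1+\frac{n-1}l.$$
The psh function $R^a$ is the pull-back of $|\cdot|^{2a}$ by the map $(z_1,z_2^l,\dots,z_n^l)$. It is smooth off the origin, and it is not $C^\alpha$ for any $\alpha>2a$. Its Monge–Ampère density is
$$CR^{n(a-1)}\prod_{j\ge2}|z_j|^{2l-2}\le CR^{na-D}.$$
The set $\{R<t\}$ has volume $Ct^D$. So the density is locally in $L^p$ if $na>D/q$, and locally bounded if $na\ge D$.

To pass to $X$, take a local potential $g_0$ of $\omega$ with a strict minimum $0$ at the origin. Let $u_0$ be a regularized maximum of $g_0$ and a small positive constant, minus $g_0$, extended by zero. Then $\omega_{u_0}\ge0$ is smooth and vanishes near the origin. Let $\xi$ be a cutoff function in the chart that equals $1$ near $\operatorname{supp}u_0$. For small $\varepsilon>0$, the function $u=u_0+\varepsilon\xi R^a$ is $\omega$-psh and smooth off the origin. Near the origin, $\omega_u=\varepsilon\,dd^cR^a$.

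Given $\alpha>2/(nq)$, choose $a$ with $2/(nq)<2a<\min(\alpha,1)$, and take $l$ large. Then $\omega_u^n$ has an $L^p$ density, but $u\notin C^\alpha$.

Now let $2\beta/n<\alpha\le1$. If $\beta<1$, choose $q>1$ with $\beta<1/q<n\alpha/2$. By (2.1), the same example has a Monge–Ampère measure that is Hölder continuous of exponent $\beta$. If $\beta=1$, choose $2/n<2a<\alpha$ and $l$ large, so that the density is bounded. In both cases $u\notin C^\alpha$.

**The constant $C_*$ cannot depend on the data alone.** On $\mathbb P^2$ let $\theta=dd^c\log|Z|^2$. For $0<\varepsilon<1$ put
$$u_\varepsilon=\log\frac{\varepsilon^4|Z_0|^2+|Z_1|^2+\varepsilon^2|Z_2|^2}{|Z|^2},\qquad\psi=3\log\frac{|Z_1|^2+|Z_2|^2}{|Z|^2}.$$
Then $\sup u_\varepsilon=0$ and
$$\theta_{u_\varepsilon}^2=\varepsilon^6e^{-3u_\varepsilon}\theta^2\le e^{-\psi}\theta^2.$$
So all $u_\varepsilon$ satisfy (1.2) with the same data. The function $\psi$ is smooth near $[0:0:1]$. As $\varepsilon\to0$, $u_\varepsilon$ tends to $-\infty$ at this point, but it stays bounded at each point with $Z_1\ne0$. The family is therefore not equicontinuous there.
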